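\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Op}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Lie}{\mathfrak L}
\newcommand{\Pk}{\mathcal P}
\newcommand{\J}{\mathfrak J}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}

\title{Existence of generalized Bakry-\'Emery estimates\\ for hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a degenerate diffusion operator to satisfy a generalized Bakry-\'Emery estimate in some Riemannian metric. This solves a problem of Baudoin and Tardif on closed manifolds, and under uniform bounds on complete ones. The best constant is the minimal growth rate of a class of covector-valued martingales. We compute it for the velocity spherical Brownian motion, and we exhibit hypocoercive operators for which no metric works. We then show that metrics on higher order jets restore the estimate, with an arbitrarily large constant, for every H\"ormander operator driven by one Brownian motion and for generic Kolmogorov type operators. With two Brownian motions, H\"ormander's condition is not sufficient at any order.
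\end{abstract}

\tableofcontents

\section{Introduction}

Let
\[
\Op=\sum_{j=1}^m A_j^2+A_0
\]
be a diffusion operator with smooth coefficients on a connected manifold $\M$, and let $\Gamma(f)=\sum_{j=1}^m(A_jf)^2$. By H\"ormander's condition we mean that $A_1,\dots,A_m$ and their iterated brackets with $A_0,\dots,A_m$ span every tangent space. When $\Gamma$ is degenerate, Villani's method \cite{Vil} proves convergence to equilibrium by measuring gradients in a well chosen metric. Its pointwise form is due to Baudoin \cite{Bau}. Given a Riemannian metric $g$, set
\[
\T(f)=\|\nabla f\|_g^2,\qquad \T_2(f)=\tfrac12\Op(\T(f))-\T(f,\Op f).
\]
The \emph{generalized Bakry-\'Emery estimate} is the inequality
\begin{equation}\label{BE}
\T_2(f)\ge K_1\T(f)-K_2\Gamma(f),\qquad f\in C^\infty(\M).
\end{equation}
With $K_1>0$, it turns a Poincar\'e inequality for the invariant measure into exponential convergence in $H^1$. Baudoin and Tardif \cite{BT} asked for general intrinsic conditions on $\Op$ under which such a metric exists, and described this as a very difficult open problem.

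For linear drifts and constant noise the question is one of linear algebra, see Arnold and Erb \cite{AE}. The other results we know of give sufficient conditions. Villani \cite{Vil} and Monmarch\'e \cite{Mon} use chains of brackets with the drift, and the recent pointwise estimates of Porretta and Redaelli \cite{PR} rest on a similar cascade structure. Tensorial conditions are given by Baudoin and Garofalo \cite{BG}, Baudoin \cite{EMS}, Baudoin and Tardif \cite{BT}, Feng and Li \cite{FL}, and Baudoin and Yang \cite{BY}. A different question of \cite{BT}, on the spectral gap at large noise, was settled by Ren and Tao \cite{RT}.

\medskip
\textbf{A necessary and sufficient condition}
\medskip

Fix a reference metric $g_0$, with norm $|\cdot|$. We work under Assumption A of Section 2. If $\M$ is closed, this assumption only says that $\V=\mathrm{span}(A_1,\dots,A_m)$ has constant rank. It then holds for every \emph{Kolmogorov type operator} $\Delta_\V+Y$, where $\Delta_\V$ is the Laplacian along the leaves of a foliation and $Y$ is a vector field. Call a metric \emph{admissible} if it is uniformly equivalent to $g_0$ and has bounded covariant derivative. On a closed manifold all metrics are admissible. Define
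\[
K^*(\Op)=\sup\{K_1\in\R:\ \eqref{BE}\text{ holds for some admissible $g$ and some }K_2\ge0\}.
\]

Let $\varphi_s$ be the flow of $dx_s=A_0\,ds+\sqrt2\sum_jA_j\circ dW^j_s$, and let $J_s=T_x\varphi_s$. Let $(B_a)$ be the family of all fields $A_i$ and $[A_i,A_j]$, $1\le i,j\le m$, and set $\Gamma^+(p)=\sum_ap(B_a)^2$ for $p\in T^*\M$.

\begin{definition}
A \emph{lift} on $[0,t]$, starting from $x\in\M$, is a continuous process $p_s\in T^*_{\varphi_s(x)}\M$ such that $\E|p_t|^2<\infty$ and $J_s^*p_s\in T_x^*\M$ is a martingale for the filtration of $W$. It is \emph{abnormal} if $\Gamma^+(p_s)=0$ for all $s$.
\end{definition}

The name is borrowed from the abnormal extremals of control theory. In Malliavin's proof of H\"ormander's theorem, one excludes nonzero abnormal lifts for which $J_s^*p_s$ is constant. The estimate \eqref{BE} depends on all abnormal lifts. Set
\[
c_\lambda(t)=\inf\Big\{\E|p_t|^2+\lambda\,\E\int_0^t\Gamma^+(p_s)\,ds\Big\},\qquad c(t)=\sup_{\lambda>0}c_\lambda(t),
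\]
where the infimum is over all starting points and all lifts with $|p_0|=1$.

\begin{theorem}\label{main}
Under Assumption A,
\[
K^*(\Op)=\lim_{t\to\infty}\frac{\log c(t)}{2t}=\sup_{t>0}\frac{\log c(t)}{2t}.
\]
If $\M$ is closed, then $c(t)$ is the minimum of $\E|p_t|^2$ over the abnormal lifts with $|p_0|=1$, and is $+\infty$ if there are none. In that case the following are equivalent:
\begin{enumerate}
\item[(i)] some Riemannian metric satisfies \eqref{BE} with $K_1,K_2>0$;
\item[(ii)] for some $t>0$, every abnormal lift on $[0,t]$ with $p_0\neq0$ satisfies $\E|p_t|^2>|p_0|^2$.
\end{enumerate}
\end{theorem}

The proof constructs the metric from a Riccati equation. Its tools come from stochastic control: the linear quadratic theory of Bismut \cite{Bis}, and the duality between controllability and backward equations of Peng \cite{Peng} and of Buckdahn, Quincampoix and Tessitore \cite{BQT}. Gradient bounds were obtained by steering the derivative flow in Hairer and Mattingly \cite{HM}. The contraction metrics of Manchester and Slotine \cite{MS} are a deterministic relative of our metric.

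\medskip
\textbf{Foliations and velocity spherical Brownian motion}
\medskip

Abnormal lifts can often be found by computing brackets (Proposition \ref{test}). This leads to the following results.

\begin{theorem}\label{examples}
\begin{enumerate}
\item[(a)] Let $\Op=\frac{\sigma^2}2\Delta^v+\kappa\xi$, with $\sigma\kappa\ne0$, generate the velocity spherical Brownian motion over a closed Riemannian manifold of dimension $n\ge2$. Then $K^*(\Op)=(n-1)\sigma^2/2$.
\item[(b)] Let $\M$ be a closed manifold with a foliation and a bundle-like metric. Suppose that $T\M$ is spanned by $\V$ and the brackets $[Z_1,[\dots,[Z_l,Y]]]$, with $l\ge1$ and $Z_i$ vertical. Then there is $c>0$ such that $K^*(\sigma^2\Delta_\V+Y)\ge c\sigma^2$ for all large $\sigma$.
\item[(c)] There is a Kolmogorov type operator on a closed manifold, with a bundle-like and totally geodesic foliation, which satisfies H\"ormander's condition and converges exponentially to equilibrium in $H^1$, but has $K^*(\Op)<0$.
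\end{enumerate}
\end{theorem}

\medskip
\textbf{Estimates of higher order}
\medskip

By part (c), metrics do not suffice for all H\"ormander operators. For their regularization lemma, Baudoin and Tardif added the term $(\Delta^vf)^2$ to their functional, and general quadratic functionals appear in \cite{Mon}. This suggests the following notion. A \emph{metric of order $k$} is a finite sum $\T(f)=\sum_\alpha(P_\alpha f)^2$, where the $P_\alpha$ are differential operators of order at most $k$ without constant term, which span all such operators at every point. We define $\T_2$ as before.

\begin{theorem}\label{higher}
In cases (a) and (b) below, for every large enough $k$ and every $K_1>0$, some metric of order $k$ satisfies \eqref{BE} for some $K_2$.
\begin{enumerate}
\item[(a)] $\Op=A_1^2+A_0$ satisfies H\"ormander's condition on a closed manifold, or the uniform H\"ormander condition (Definition \ref{unif}) on an arbitrary manifold.
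\item[(b)] $\Op=\Delta_\V+Y$ has finite multiplicity (Definition \ref{mult}) on a closed manifold. For any foliation with leaves of positive dimension and any metric, this holds for a $C^\infty$ open and dense set of fields $Y$.
\end{enumerate}
On the other hand:
\begin{enumerate}
\item[(c)] There is a Kolmogorov type operator $A_1^2+A_2^2+A_0$ on a closed manifold, satisfying H\"ormander's condition, for which no metric of any order satisfies \eqref{BE} with $K_1>0$.
\end{enumerate}
\end{theorem}

Part (a) puts no restriction on the length or the shape of the brackets, and $A_1$ may vanish at some points. Exponential ergodicity of volume preserving H\"ormander diffusions on closed manifolds is classical. The content of these theorems is the pointwise inequality \eqref{BE}. In Theorem \ref{higher} the metric comes from a separation argument, so $K_2$ is not explicit.

\section{Generalized Bakry-\'Emery estimates and abnormal lifts}

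\subsection{Geometric framework}

In this section $\nabla$ and $R$ are the Levi-Civita connection and the curvature of $g_0$. Sums over $i,j$ run from $1$ to $m$.

\medskip
\noindent\textbf{Assumption A}: The metric $g_0$ is complete. The tensors $R$, $R(A_0,\cdot)$, $\nabla A_0$, $A_j$ and $[A_0,A_j]$, $j\ge1$, are bounded together with all their covariant derivatives. The rank of $\V$ is constant, and the nonzero eigenvalues of $\sum_jA_j\otimes A_j$ are bounded away from zero.
\medskip

The drift may be unbounded, as it is for kinetic Fokker-Planck operators on $\R^{2n}$. We use the following standard facts on stochastic flows \cite{Ku,Li}. The flow $\varphi_s$ is smooth and defined for all times. The processes $J_s$, $J_s^{-1}$ and $\nabla^kJ_s$ have moments of all orders, uniformly in $x$ and locally uniformly in time. If $\Lie_j$ is the Lie derivative along $A_j$ and $\Lie=\sum_j\Lie_j^2+\Lie_0$, then every smooth tensor field $h$ satisfies
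\begin{equation}\label{ito}
d(\varphi_s^*h)=\varphi_s^*(\Lie h)\,ds+\sqrt2\sum_j\varphi_s^*(\Lie_jh)\,dW^j_s .
\end{equation}

A lift is determined by its final value, which can be any square integrable $\mathcal F_t$-measurable covector at $\varphi_t(x)$. Indeed,
\begin{equation}\label{cond}
p_s=\E\big[(J_tJ_s^{-1})^*p_t\mid\mathcal F_s\big],\qquad |p_s|^2\le C_t\,\E\big[|p_t|^2\mid\mathcal F_s\big].
\end{equation}
By martingale representation, there are covector-valued processes $q_j$ such that
\begin{equation}\label{q}
d(J_s^*p_s)=\sqrt2\sum_jJ_s^*q_j\,dW^j_s .
\end{equation}

\subsection{$\Gamma$-calculus for lifts}

For a symmetric bilinear form $G$ on $T^*\M$ and covectors $p,q_1,\dots,q_m$ at one point, define
\[
G_2(p,q)=\tfrac12(\Lie G)(p,p)+\sum_j\big(2(\Lie_jG)(p,q_j)+G(q_j,q_j)\big).
\]
If $\T(f)=G(df,df)$, the Leibniz rule gives $\T_2(f)=G_2(p,q)$ with $p=df$ and $q_j=d(A_jf)$. Along a lift, \eqref{ito} and \eqref{q} give
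\begin{equation}\label{itoG}
dG(p_s,p_s)=2G_2(p_s,q_s)\,ds+d(\text{local martingale}).
\end{equation}

Suppose that $G=g^{-1}$ for a metric $g$. Then $\Lie_jG=-G(\Lie_jg)G$ and
\[
\Lie_j^2G=-G(\Lie_j^2g)G+2G(\Lie_jg)G(\Lie_jg)G.
\]
With $v=Gp$, we obtain the Bochner type identity
\begin{equation}\label{bochner}
G_2(p,q)=\sum_j\big\|q_j-(\Lie_jg)v\big\|_G^2-\tfrac12(\Lie g)(v,v).
\end{equation}

For a vector field $X$, put
\begin{gather*}
DX=[A_0,X]-\sum_j[A_j,[A_j,X]],\\
u_j(X)=q_j(X)+p([A_j,X]),\qquad b(X)=p(DX)+2\sum_ju_j([A_j,X]).
\end{gather*}
If $(p,q)$ comes from a function $f$, then $u_j(X)=A_jXf$ and $b(X)=[\Op,X]f$. For all $(p,q)$, expansion gives $(X\otimes X)_2=\sum_ju_j(X)^2+p(X)b(X)$. Along a lift,
\begin{equation}\label{itoX}
d\,p_s(X)=b(X)\,ds+\sqrt2\sum_ju_j(X)\,dW^j_s .
\end{equation}

The pair $(p,q)$ of a lift need not come from a function. The next lemma shows that the brackets $[A_i,A_j]$ account exactly for the difference.

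\begin{lemma}\label{relax}
$K^*(\Op)$ is the supremum of the numbers $K$ for which there are an admissible metric $G^{-1}$ and $\lambda\ge0$ such that
\begin{equation}\label{BEplus}
G_2(p,q)\ge K\,G(p,p)-\lambda\Gamma^+(p)\qquad\text{for all }(p,q).
\end{equation}
\end{lemma}

\begin{proof}
Let $G^0=g_0^{-1}$ and $S=\sum_{i,j}u_j(A_i)^2$, and regard $\Gamma$ as the form $\sum_jA_j\otimes A_j$. By Assumption A,
\[
G^0_2\ge\tfrac12|q|^2-C|p|^2,\qquad \Gamma_2\ge S-C\,\Gamma(p)^{1/2}(|p|+|q|).
\]
If $G$ is the inverse of an admissible metric, so is $G'=G+\ep G^0+\mu\Gamma$ for $\ep,\mu>0$. Young's inequality gives
\begin{equation}\label{corr}
G_2'-KG'\ge G_2-KG+\mu S+\tfrac\ep4|q|^2-C\ep|p|^2-C_{\ep,\mu}\Gamma(p).
\end{equation}
Moreover $|p|^2\le CG'(p,p)$. In both inequalities $C$ does not depend on $\ep$ or $\mu$.

Suppose that $G$ satisfies \eqref{BEplus}. If $(p,q)$ comes from a function, then $\Gamma^+\le\Gamma+4S$. Taking $\mu\ge4\lambda$ in \eqref{corr}, we see that $G'$ satisfies \eqref{BE} with $K_1=K-O(\ep)$.

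Conversely, suppose that $G$ satisfies \eqref{BE} with $K_1=K$. Put $\varrho^2=S+\Gamma^+(p)$. We claim that for all $(p,q)$,
\begin{equation}\label{claim}
G_2(p,q)\ge KG(p,p)-K_2\Gamma(p)-C\varrho\,(|p|+|q|+\varrho).
\end{equation}
The last term is at most $\frac\ep4(|p|^2+|q|^2)+C_\ep\varrho^2$ in absolute value. Given the claim, \eqref{corr} with $\mu=C_\ep$ shows that $G'$ satisfies \eqref{BEplus} with the constant $K-O(\ep)$, which proves the lemma.

To prove \eqref{claim} at a point $x$, note that it is invariant under a constant orthogonal change of the index $j$. We may therefore assume that $A_1,\dots,A_r$ are orthogonal at $x$, with norms bounded below, and that $A_j(x)=0$ for $j>r$. Put $w_j=q_j-p\circ\nabla A_j$. Then $u_j(A_i)=w_j(A_i)+p(\nabla_{A_j}A_i)$, so
\[
w_j(A_i)-w_i(A_j)=u_j(A_i)-u_i(A_j)-p([A_j,A_i])=O(\varrho).
\]
Hence some symmetric form $H$ satisfies $H(A_j,\cdot)=w_j+O(\varrho)$ for $j\le r$. Choose $f$ with $df=p$ and $\nabla^2f=H$ at $x$, and put
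\[
\tilde q_j=d(A_jf)=H(A_j,\cdot)+p\circ\nabla A_j.
\]
We compare $G_2(p,q)$ with $\T_2(f)=G_2(p,\tilde q)$ term by term.

For $j\le r$ we have $q_j-\tilde q_j=O(\varrho)$. Since $\Lie_jG$ is bounded, the $j$-th terms differ by $O(\varrho(|p|+|q|+\varrho))$.

For $j>r$ we have $\tilde q_j=p\circ\nabla A_j$ and $q_j=\tilde q_j+w_j$. Since $A_j(x)=0$,
\[
(\Lie_jG)(p,w_j)=-G(\tilde q_j,w_j)-G(p,w_j\circ\nabla A_j).
\]
The difference of the $j$-th terms is thus $G(w_j,w_j)-2G(p,w_j\circ\nabla A_j)$. As $A_j$ is a section of the bundle $\V$ that vanishes at $x$, the map $\nabla A_j$ takes its values in $\V_x$. On $\V_x$ we have $w_j(A_i)=u_j(A_i)=O(\varrho)$. The difference is therefore at least $-C\varrho|p|$, and \eqref{claim} follows.
\end{proof}

\subsection{Construction of the metric}

For a symmetric covariant $2$-tensor $g$, let $\mathcal B(g)=\sum_ag(B_a,\cdot)\otimes g(B_a,\cdot)$.

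\begin{proposition}\label{riccati}
For every $\lambda>0$, the equation
\begin{equation}\label{ric}
\partial_tg_t=\Lie g_t-\lambda\mathcal B(g_t),
\end{equation}
with initial value $g_0$, has a smooth solution for all $t\ge0$. The $g_t$ are admissible metrics, uniformly on bounded time intervals, and $g_t^{-1}(p,p)\ge c_\lambda(t)|p|^2$.
\end{proposition}

\begin{proof}
Let $Q_th=\E[\varphi_t^*h]$. This semigroup solves $\partial_t Q_th=\Lie Q_th$ and preserves nonnegative tensors. By the moment bounds, it is bounded on each space $C_b^k$, locally uniformly in $t$. Picard iteration gives a local solution of
\[
g_t=Q_tg_0-\lambda\int_0^tQ_{t-s}\mathcal B(g_s)\,ds .
\]
For $k\ge1$ we have $\|\mathcal B(g)\|_{C^k}\le C\|g\|_{C^0}\|g\|_{C^k}+C\|g\|_{C^{k-1}}^2$. By Gronwall's lemma and induction on $k$, the solution exists and stays in every $C_b^k$ as long as it stays bounded. Since $\mathcal B\ge0$, we have $g_t\le Q_tg_0$. It remains to bound $g_t$ from below.

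Fix $t$ in the interval of existence and $v\in T_x\M$. Define $v_s\in T_{\varphi_s(x)}\M$ and $p_s$ by the linear equation
\begin{equation}\label{steer}
J_s^{-1}v_s=v-\lambda\int_0^s\sum_ap_r(B_a)\,J_r^{-1}B_a\,dr,\qquad p_s=g_{t-s}(v_s,\cdot).
\end{equation}
This is the equation of the derivative flow with an additional bounded linear drift, so $v_s$ has moments of all orders. We have $J_s^*p_s=(\varphi_s^*g_{t-s})(J_s^{-1}v_s,\cdot)$. By \eqref{ito}, its drift is
\[
\varphi_s^*\big(\Lie g-\partial_tg-\lambda\mathcal B(g)\big)_{t-s}(J_s^{-1}v_s,\cdot)=0.
\]
Thus $p$ is a lift. Pairing the martingale $J_s^*p_s$ with \eqref{steer}, and using $p_t(v_t)=|p_t|^2$, we get
\begin{equation}\label{cost}
g_t(v,v)=\E|p_t|^2+\lambda\,\E\int_0^t\Gamma^+(p_s)\,ds .
\end{equation}
So $g_t\ge0$, and the solution is global. Now take expectations in \eqref{steer} at $s=t$. Since $|v_t|=|p_t|$, the Cauchy-Schwarz inequality and \eqref{cost} give $|v|^2\le Cg_t(v,v)$, with $C$ locally bounded in $t$. Hence $g_t$ is admissible. Finally, \eqref{cost} gives $g_t^{-1}(p_0,p_0)=g_t(v,v)\ge c_\lambda(t)|p_0|^2$, and $p_0=g_t(v,\cdot)$ is an arbitrary covector.
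\end{proof}

\begin{lemma}\label{compact}
Let $\M$ be closed and let $A_0^n\to A_0$ in $C^\infty$. Let $p^n$ be lifts on $[0,t]$ for $\sum_jA_j^2+A_0^n$, with $|p_0^n|=1$ and $\sup_n\E|p_t^n|^2<\infty$. Then there are a subsequence and a lift $p$ for $\Op$, with $|p_0|=1$, such that for every vector field $X$,
\[
\E|p_t|^2\le\liminf\E|p_t^n|^2,\qquad \E\int_0^tp_s(X)^2ds\le\liminf\E\int_0^tp^n_s(X)^2ds .
\]
\end{lemma}

\begin{proof}
Embed $\M$ isometrically in a Euclidean space, and identify covectors with vectors of that space. Along a subsequence, the starting points converge to some $x$ and $p_t^n$ converges weakly in $L^2$ to some $p_t$. The flows, their derivatives and the inverses of these derivatives converge in every $L^r$, $r<\infty$. So $p_t$ is a covector at $\varphi_t(x)$, and it defines a lift. By \eqref{cond}, for each $s$ the sequence $p_s^n$ is bounded in $L^2$ and converges to $p_s$ against bounded random variables. It therefore converges weakly, and so does $p_s^n(X)$. In particular, the deterministic covectors $p_0^n$ converge to $p_0$. The two inequalities follow from weak lower semicontinuity and Fatou's lemma.
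\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{BEplus} holds, and let $p$ be a lift on $[0,t]$. By \eqref{itoG},
\[
e^{-2Ks}G(p_s,p_s)+2\lambda\int_0^se^{-2Kr}\Gamma^+(p_r)\,dr
\]
is a local submartingale. By \eqref{cond}, its values at stopping times are uniformly integrable. Hence
\[
G(p_0,p_0)\le e^{-2Kt}\,\E\, G(p_t,p_t)+2\lambda e^{2|K|t}\,\E\int_0^t\Gamma^+(p_s)\,ds .
\]
It follows that $c(t)\ge C^{-1}e^{2Kt}$, with $C$ independent of $t$. By Lemma \ref{relax}, $K^*\le\liminf_{t\to\infty}(2t)^{-1}\log c(t)$.

Conversely, suppose that $c(\tau)>e^{2K\tau}$, and choose $\lambda$ with $c_\lambda(\tau)\ge e^{2K\tau}$. Let $g_t$ solve \eqref{ric}. By \eqref{bochner},
\[
(g_t^{-1})_2(p,q)\ge\tfrac12\,\partial_tg_t^{-1}(p,p)-\tfrac\lambda2\,\Gamma^+(p).
\]
Define
\[
G=\int_0^\tau e^{-2Kt}g_t^{-1}\,dt ,
\]
which is the inverse of an admissible metric. The map $G\mapsto G_2$ is linear, so an integration by parts gives
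\[
G_2(p,q)\ge KG(p,p)+\tfrac12\big(e^{-2K\tau}g_\tau^{-1}(p,p)-|p|^2\big)-C\,\Gamma^+(p).
\]
The middle term is nonnegative by Proposition \ref{riccati}. Lemma \ref{relax} then gives $K^*\ge K$. Thus $K^*\ge\sup_t(2t)^{-1}\log c(t)$, and the formula is proved.

Let $\M$ be closed. Every abnormal lift with $|p_0|=1$ has $\E|p_t|^2\ge c(t)$. If $c(t)<\infty$, apply Lemma \ref{compact} to lifts that realize $c_n(t)$ up to $1/n$. The limit is abnormal and has $\E|p_t|^2\le c(t)$. So $c(t)$ is the stated minimum. Both (i) and (ii) are therefore equivalent to $c(t)>1$ for some $t$.
\end{proof}

\subsection{A bracket test}

Let $\mathcal E$ be the smallest $C^\infty(\M)$-module of vector fields that contains the $B_a$ and satisfies
\[
X,\ [A_1,X],\dots,[A_m,X]\in\mathcal E\quad\Longrightarrow\quad DX\in\mathcal E .
\]
This is a variable coefficient analogue of the invariance criterion of \cite{BQT}.

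\begin{proposition}\label{test}
Let $\M$ be closed and let $\V$ have constant rank.
\begin{enumerate}
\item[(a)] Every abnormal lift annihilates $\mathcal E$. Hence $K^*=+\infty$ if $\mathcal E$ spans $T_x\M$ for every $x$. Under H\"ormander's condition, almost every $x$ is enough.
\item[(b)] Suppose that $\mathcal E$ consists of the sections of a proper subbundle $E$, and that the bundle map $\Phi:E\to(T\M/E)^m$, $\Phi X=([A_j,X])_j$, has constant rank. Then $K^*<\infty$.
\item[(c)] If a nonzero real $1$-form $\omega$ annihilates the $B_a$ and $\Lie\omega=-\gamma\omega$, then $K^*\le\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The fields annihilated by a given lift form a module. For such a field $X$, \eqref{itoX} gives $u_j(X)=b(X)=0$ almost everywhere. If the $[A_j,X]$ are annihilated too, the definition of $b$ gives $p_s(DX)=0$. This proves the first assertion. Under H\"ormander's condition, $\varphi_s(x)$ has a density for $s>0$. So under either spanning hypothesis, an abnormal lift has $p_s=0$ almost surely for $s>0$, and then $p_0=0$.

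(b) Fix $p$ in the annihilator $E^\perp$. The conditions $u_j(X)=0$, $X\in\mathcal E$, prescribe $q_j$ on $E$. Once they hold, $b$ is tensorial on $E$, and it vanishes on $\ker\Phi$ by the definition of $\mathcal E$. Adding $\eta_j\in E^\perp$ to $q_j$ adds $2\Phi^*\eta$ to $b$. We can therefore choose $q=Fp$, with $F$ a smooth bundle map, so that $u_j=b=0$ on $\mathcal E$.

Extend $F$ linearly to $T^*\M$, and solve \eqref{q} with $q=Fp$ and a unit covector $p_0\in E^\perp$. For $X\in\mathcal E$, the functions $u_j(X)$ and $b(X)$ are linear in $p$ and vanish on $E^\perp$. By \eqref{itoX}, the values of $p_s$ on generators of $\mathcal E$ solve a homogeneous linear equation, so they stay zero. The lift is thus abnormal, and \eqref{itoG} gives $\E|p_t|^2\le e^{Ct}$.

(c) By \eqref{ito}, $p_s=e^{\gamma s}\omega(\varphi_s(x))$ is an abnormal lift. Hence $c(t)\le Ce^{2\gamma t}$.
\end{proof}

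Part (a) covers the case $\V+[\V,\V]=T\M$ with any drift. It covers spanning chains $C_0=(A_j)$, $C_{l+1}=[A_0,C_l]$, when the module generated by $C_0,\dots,C_l$ is stable under brackets with $A_1,\dots,A_m$ for each $l$. It also allows such chains to degenerate. For instance, $K^*=+\infty$ for $\partial_v^2+a(v)\partial_y$ on the $2$-torus whenever $a$ is analytic and nonconstant.

\section{Kolmogorov type operators on foliations}

In this section we prove Theorem \ref{examples}. Using a partition of unity, we write $\Delta_\V=\sum_jA_j^2+Z_0$ with vertical fields $A_j$ and $Z_0$. For $\Delta_\V+Y$, the module $\mathcal E$ contains every vertical field $Z$. It also contains $[Y,Z]$, since $DZ-[Y,Z]$ is vertical.

\subsection{The best constant for the velocity spherical Brownian motion}

Here $\M$ is the unit tangent bundle of the base, with the Sasaki metric, $\xi$ generates the geodesic flow, and $\Delta^v$ is the Laplacian of the fibers. Let $\pi$ be the projection on the base. The form $\alpha(X)=\langle v,d\pi X\rangle$, at the point $v\in\M$, has norm one and satisfies $\alpha(\xi)=1$.

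Choose fields $e_j$ on the base with $\sum_je_j\otimes e_j$ equal to the inverse metric. Let $A_j$ be $\sigma/\sqrt2$ times the gradient of $v\mapsto\langle e_j,v\rangle$ along the fibers. Then $\sum_jA_j^2=\frac{\sigma^2}2\Delta^v$ and $A_0=\kappa\xi$. Put $\gamma=(n-1)\sigma^2/2$. Since $\Delta^vv=-(n-1)v$ and the geodesic flow preserves $\alpha$,
\[
\Lie\alpha=-\gamma\alpha,\qquad D\xi=\gamma\xi\ \text{ modulo }\V .
\]
Proposition \ref{test}(c) gives $K^*\le\gamma$.

On the other hand, $\V+[\xi,\V]=\ker\alpha$. An abnormal lift is thus of the form $p_s=r_s\alpha$, with $r_s=p_s(\xi)$. It annihilates $[A_j,\xi]$, so $u_j([A_j,\xi])=0$ and $b(\xi)=\gamma r_s$. By \eqref{itoX} and \eqref{cond}, $e^{-\gamma s}r_s$ is a martingale. Hence $\E r_t^2\ge e^{2\gamma t}r_0^2$, and $K^*\ge\gamma$. This proves part (a).

\subsection{Bundle-like foliations with large noise}

We take the bundle-like metric as $g_0$ and set $\Op_\ep=\Delta_\V+\ep Y$. We have $K^*(\sigma^2\Delta_\V+Y)=\sigma^2K^*(\Op_{1/\sigma^2})$. By Theorem \ref{main}, it suffices to show that the constant $c(1)$ of $\Op_\ep$ has lower limit greater than $1$ as $\ep\downarrow0$.

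Suppose not. Abnormal lifts for $\Op_\ep$ annihilate $Z$ and $[Y,Z]$ for all vertical $Z$. Lemma \ref{compact} then gives a lift $p$ for $\Delta_\V$ on $[0,1]$ that annihilates these fields and satisfies $\E|p_1|^2\le|p_0|^2=1$.

Flows of vertical fields preserve $\V$ and the transverse metric, so $|J_s^*p_s|=|p_s|$. The martingale $J_s^*p_s$ is therefore constant, and $q=0$. By \eqref{itoX}, if $p$ annihilates $X$, it annihilates $[A_j,X]$. The annihilated module is thus stable under brackets with all vertical fields. By hypothesis it spans $T\M$, so $p_0=0$. This contradiction proves part (b).

\subsection{A hypocoercive operator with no Bakry-\'Emery metric}\label{frames}

Let $\M$ be the oriented frame bundle of a closed oriented hyperbolic $3$-manifold. It is a compact quotient of $\mathrm{PSL}_2(\C)$. It carries left invariant fields $V_1,V_2,V_3$ and $H_a=iV_a$ with
\[
[V_a,V_b]=\epsilon_{abc}V_c,\qquad [V_a,H_b]=\epsilon_{abc}H_c,\qquad [H_a,H_b]=-\epsilon_{abc}V_c .
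\]
We declare these six fields orthonormal. Then $V_1$ is a unit Killing field, so its orbits form a bundle-like and totally geodesic foliation. For $\kappa\ne0$, consider
\[
\Op=V_1^2+\kappa(H_1+H_2).
\]

We have $[V_1,H_1+H_2]=H_3$ and $[V_1,H_3]=-H_2$. So $V_1$ and $A_0$ generate the Lie algebra. This algebra is simple, so the ideal generated by $V_1$ is all of it, which is H\"ormander's condition. The semigroup therefore has a smooth kernel, and it preserves the volume.

If $\Op f=i\theta f$ with $\theta$ real, then $V_1f=0$ and $A_0f=i\theta f$. All the H\"ormander brackets then annihilate $f$, so $f$ is constant. The compact operator $e^{\Op}$ thus has spectral radius less than $1$ on functions of mean zero. This gives exponential convergence in $L^2$, and in $H^1$ by smoothing.

The operator $D$ preserves $\mathrm{span}(V_1,V_2,H_3)$ and $\mathrm{span}(H_1,H_2,V_3)$. On the second space its matrix is
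\[
\begin{pmatrix}0&0&\kappa\\0&1&-\kappa\\ \kappa&-\kappa&1\end{pmatrix}.
\]
This matrix is symmetric with determinant $-\kappa^2$, so it has an eigenvalue $\gamma<0$. Let $\omega$ be the invariant $1$-form dual to a corresponding eigenvector. Then $\omega(V_1)=0$, and $(\Lie\omega)(X)=-\omega(DX)=-\gamma\omega(X)$ for every invariant field $X$. Proposition \ref{test}(c) gives $K^*(\Op)\le\gamma<0$. This proves part (c).

\section{Generalized $\Gamma$-calculus of higher order}

\subsection{Algebraic framework}

Assumption A is not needed in this section. Let $\mathcal R$ be the algebra of smooth functions that are bounded together with all their iterated derivatives along $A_0,\dots,A_m$.

\begin{definition}\label{unif}
The \emph{uniform H\"ormander condition} holds if there is a finite family $(Y_a)$ of brackets $[A_{i_1},[\dots,[A_{i_{l-1}},A_{i_l}]]]$, with $i_l\ge1$, that has the following properties. It contains $A_1,\dots,A_m$, it spans every tangent space, and the module $\mathcal X=\sum_a\mathcal RY_a$ is stable under brackets with $A_0,\dots,A_m$.
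\end{definition}

On a closed manifold this is H\"ormander's condition. We assume it from now on, and we let $\ell$ bound the length of the brackets $Y_a$. The module $\mathcal X$ is then a Lie algebra acting on $\mathcal R$.

Let $\Pk^k$ be the $\mathcal R$-module spanned by the products $Y_I=Y_{a_1}\cdots Y_{a_l}$ with $1\le l\le k$. Let $\mathcal N_k(f)=\sum_I(Y_If)^2$, the sum being over these products. This is a metric of order $k$. For $P\in\Pk^k$, define $DP\in\Pk^k$ by the same formula as for vector fields. Then
\begin{equation}\label{comm}
[\Op,P]=DP+2\sum_jA_j[A_j,P].
\end{equation}
If $\T(f)=\sum_\alpha(P_\alpha f)^2$, then
\begin{equation}\label{T2}
\T_2(f)=\sum_\alpha\Big(\sum_j(A_jP_\alpha f)^2+P_\alpha f\,[\Op,P_\alpha]f\Big).
\end{equation}

We say that an $\mathcal R$-submodule $\mathcal I\subset\Pk^k$ is \emph{stable} if it contains $A_1,\dots,A_m$ and
\begin{equation}\label{stable}
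P,P_1,\dots,P_m\in\mathcal I,\quad Q=[\Op,P]+\sum_jA_jP_j\in\Pk^k\quad\Longrightarrow\quad Q\in\mathcal I .
\end{equation}

\begin{proposition}\label{HB}
Suppose that the only stable submodule of $\Pk^k$ is $\Pk^k$ itself. Then for every $K_1$, \eqref{BE} holds for some $K_2$ and some finite sum $\T\ge\mathcal N_k$ of squares of elements of $\Pk^k$.
\end{proposition}

\begin{proof}
Let $\mathcal W=\Pk^k+\sum_jA_j\Pk^k$. This $\mathcal R$-module contains $[\Op,\Pk^k]$ by \eqref{comm}. Let $\mathcal Q$ be the vector space spanned by the functions $(x,f)\mapsto Pf(x)P'f(x)$, with $P,P'\in\mathcal W$. Each element of $\mathcal Q$ is bounded in absolute value by a multiple of
\[
\mathcal U(f)=\mathcal N_k(f)+\sum_{j,I}(A_jY_If)^2,
\]
and the best multiple defines a norm. Let $\mathcal O$ be the open convex cone of the elements that dominate a positive multiple of $\mathcal U$. Let $\mathcal C$ be the convex cone of the elements $\T_2-K_1\T+\lambda\Gamma$, where $\lambda\ge0$ and $\T$ is a finite sum of squares of elements of $\Pk^k$. If $\mathcal C$ meets $\mathcal O$, we add a small multiple of $\mathcal N_k$ to $\T$ and rescale, and the conclusion follows.

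Otherwise, the Hahn-Banach theorem gives a linear form $\Lambda$ that is positive on $\mathcal O$ and nonpositive on $\mathcal C$. Then $\langle P,P'\rangle=\Lambda(Pf\,P'f)$ is a positive semidefinite product on $\mathcal W$. We have $\|A_j\|=0$, and by \eqref{T2},
\begin{equation}\label{diss}
\sum_j\|A_jP\|^2+\langle P,[\Op,P]\rangle\le K_1\|P\|^2,\qquad P\in\Pk^k .
\end{equation}
Let $\mathcal I=\{P\in\Pk^k:\|P\|=0\}$. It is a module, because the functions of $\mathcal R$ are bounded. For $P\in\mathcal I$, \eqref{diss} gives $\|A_jP\|=0$. Now apply \eqref{diss} to $Q+tP$, with $Q\in\Pk^k$ and $t\in\R$. The only term that depends on $t$ is $t\langle Q,[\Op,P]\rangle$, so $\langle Q,[\Op,P]\rangle=0$.

It follows that the operator $Q$ of \eqref{stable} satisfies $\|Q\|^2=0$. So $\mathcal I$ is stable, and $\mathcal I=\Pk^k$. But then $\Lambda(\mathcal U)=0$, which contradicts $\mathcal U\in\mathcal O$.
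\end{proof}

The operators of order well below $k$ are reached by H\"ormander's condition alone.

\begin{lemma}\label{low}
If $k>2\ell$, every stable submodule $\mathcal I$ of $\Pk^k$ contains $\Pk^{k-2\ell}$.
\end{lemma}

\begin{proof}
On differential operators, consider the linear maps
\[
\beta_j(P)=A_jP\quad(j\ge1),\qquad \beta_0(P)=[\Op,P]-\sum_jA_j^2P=A_0P-P\Op .
\]
By \eqref{stable}, they send $\mathcal I\cap\Pk^l$ into $\mathcal I\cap\Pk^{l+2}$ when $l+2\le k$, and they send $1$ into $\mathcal I\cap\Pk^2$. Right multiplication by $\Op$ commutes with all left multiplications. Hence left multiplication by $Y_a$ is an iterated commutator of at most $\ell$ of the maps $\beta_0,\dots,\beta_m$. So $Y_a\in\mathcal I$, and $Y_aP\in\mathcal I$ for every $P\in\mathcal I\cap\Pk^{k-2\ell}$. We conclude by induction on the length of $Y_I$.
\end{proof}

The remaining orders are the main difficulty, since the maps $\beta_j$ lead out of $\Pk^k$. We treat them through their symbols. Let $\mathcal S=\bigoplus_l\mathcal S^l$ be the symmetric algebra of the $\mathcal R$-module $\mathcal X$. For $l\ge2$, composition of vector fields defines a surjection $\mathcal S^l\to\Pk^l/\Pk^{l-1}$. The bracket with $A_j$ extends to a derivation $\delta_j$ of $\mathcal S$, which preserves degrees and is compatible with these surjections. Put $D=\delta_0-\sum_{j\ge1}\delta_j^2$.

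Let $\J_0$ be the ideal generated by $A_1,\dots,A_m$, and set
\[
\J_{n+1}=\J_n+\{Ds:\ s,\delta_1s,\dots,\delta_ms\in\J_n\},\qquad \J=\bigcup_n\J_n .
\]
If $\J_n$ is a homogeneous ideal, the elements $s$ in this formula also form one, and $D(s's)\equiv s'Ds$ modulo $\J_n$ for every $s'\in\mathcal S$. By induction, all the $\J_n$ are homogeneous ideals. So is $\J$, and
\begin{equation}\label{rule}
s,\delta_1s,\dots,\delta_ms\in\J\quad\Longrightarrow\quad Ds\in\J .
\end{equation}

\begin{proposition}\label{symbols}
Suppose that $\mathcal S^l\subset\J$ for all $l\ge l_0$, where $l_0\ge2$. Then Proposition \ref{HB} applies for every $k\ge l_0+2\ell$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be stable. Suppose that $\Pk^{l-1}\subset\mathcal I$, with $l_0\le l\le k$. We show by induction on $n$ that the operators representing elements of $\J_n\cap\mathcal S^l$ lie in $\mathcal I$. For $n=0$, this holds because $A_j\Pk^{l-1}\subset\mathcal I$. For the induction step, if $P$ and the $[A_j,P]$ lie in $\mathcal I$, then $DP\in\mathcal I$ by \eqref{comm} and \eqref{stable}. Hence $\Pk^l\subset\mathcal I$. Starting from Lemma \ref{low} and increasing $l$, we obtain $\mathcal I=\Pk^k$.
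\end{proof}

\subsection{Operators driven by one Brownian motion}

We study $\J$ through its radical, in the spirit of Kohn's ideals of subelliptic multipliers \cite{Kohn}.

\begin{lemma}\label{radical}
Let $z\in\sqrt\J$.
\begin{enumerate}
\item[(a)] $\sum_{j=1}^m(\delta_jz)^2\in\sqrt\J$.
\item[(b)] If $m=1$, then $\delta_1z\in\sqrt\J$ and $\delta_0z\in\sqrt\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in\mathcal S$, let $\J^h$ be the ideal of the $s$ such that $h^Ns\in\J$ for some $N$. It satisfies \eqref{rule}. Indeed, let $s$ and the $\delta_js$, $j\ge1$, lie in $\J^h$. For large $N$, the element $h^Ns$ and the $\delta_j(h^Ns)$ lie in $\J$. So $D(h^Ns)\in\J$, and this element equals $h^NDs$ modulo $\J^h$. Note also that $hs\in\J^h$ implies $s\in\J^h$, and that $h\in\sqrt\J$ if and only if $1\in\J^h$.

(a) Take $h=\sum_j(\delta_jz)^2$, and suppose that $z^n\in\J^h$ with $n\ge1$. The rule applies to $z^{n+1}$, and
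\[
D(z^{n+1})=(n+1)z^nDz-n(n+1)z^{n-1}h .
\]
So $z^{n-1}\in\J^h$. By descent, $1\in\J^h$.

(b) By (a), $z_1=\delta_1z$ and $z_2=\delta_1z_1$ lie in $\sqrt\J$. Take $h=\delta_0z$. Give the monomial $z^az_1^bz_2^c$ the weight $3a+2b+c$, and let $F_n$ be the ideal generated by the monomials of weight at least $n$. Then $\delta_1F_n\subset F_{n-1}$, and $F_n\subset\J^h$ for large $n$.

Suppose that $F_n\subset\J^h$ with $n\ge1$, and let $w=z^az_1^bz_2^c$ have weight $n-1$. The element $s=zw$ lies in $F_{n+2}$, so $s$, $\delta_1s$ and $\delta_1^2s$ lie in $\J^h$. The rule gives $\delta_0s\in\J^h$. In $\delta_0s$, the terms where $\delta_0$ falls on $z_1$ or $z_2$ lie in $F_n$. The remaining term is $(a+1)hw$. Hence $w\in\J^h$, and $F_{n-1}\subset\J^h$. By descent, $1\in\J^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}(a)]
The ideal $\sqrt\J$ contains $A_1$ and is stable under $\delta_0$ and $\delta_1$. So it contains the finitely many generators $Y_a$. Hence $\mathcal S^l\subset\J$ for all large $l$, and Proposition \ref{symbols} applies.
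\end{proof}

\subsection{Generic Kolmogorov type operators}

Let $\Op=\Delta_\V+Y$ on a closed manifold of dimension $d$, with leaves of dimension $r\ge1$. In a foliated chart $(v,y)\in\R^r\times\R^{d-r}$, write $Y=\sum_aY^a\partial_{y^a}$ modulo $\V$, and set
\[
U(v,y,\eta)=\sum_a\eta_aY^a(v,y).
\]
The Milnor number of a series $u\in\C[[t_1,\dots,t_r]]$ is the codimension of the ideal generated by its first derivatives.

\begin{definition}\label{mult}
$\Op$ has \emph{finite multiplicity} if, at every point and for every nonzero $\eta\in\C^{d-r}$, the Taylor series of $U$ in the variable $v$ has finite Milnor number.
\end{definition}

This does not depend on the chart. It implies that these series are not constant, and hence H\"ormander's condition. For the velocity spherical Brownian motion, $U=\kappa\langle\eta,v\rangle$ on the sphere and the Milnor number is at most $1$. So the bound of Theorem \ref{examples}(a) disappears at higher order.

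\begin{proof}[Proof of Theorem \ref{higher}(b)]
Here $\mathcal S$ is the algebra of smooth functions on $T^*\M$ that are polynomial in the fibers. We show that $\J$ has no common zero $(x,\eta)$ with $\eta$ a nonzero complex covector. Given this, the Nullstellensatz shows that at each point $\J$ spans the homogeneous polynomials of some degree. The same then holds at nearby points and in all higher degrees. By compactness and a partition of unity, $\mathcal S^l\subset\J$ for large $l$, and Proposition \ref{symbols} applies.

\emph{Step 1: a derivation that preserves a prime ideal.} Suppose that $(x,\eta)$ is such a zero. Since $\J$ contains the vertical fields, $\eta$ annihilates $\V_x$. Restricting to $\V^\perp$ and taking germs at $x$ maps $\mathcal S$ onto $\mathcal A=C_x^\infty[\eta_1,\dots,\eta_{d-r}]$. Let $\bar\J$ be the image of $\J$, and write $\partial_i=\partial/\partial v^i$. Applying \eqref{rule} to vertical fields gives $\partial_iU\in\bar\J$. Lemma \ref{radical}(a), used with a cutoff function, gives
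\[
z\in\sqrt{\bar\J}\quad\Longrightarrow\quad\sum_{i,l}a^{il}\,\partial_iz\,\partial_lz\in\sqrt{\bar\J},
\]
where $(a^{il})$ is the inverse metric of the leaves.

Let $\mathfrak q\supset\bar\J$ be the kernel of the evaluation at $(x,\eta)$, and let $\mathfrak p\subset\mathfrak q$ be a minimal prime over $\bar\J$. Let $\mathbb K$ be the fraction field of $\mathcal A/\mathfrak p$. For $z\in\mathfrak p$, minimality gives $s\notin\mathfrak p$ with $sz\in\sqrt{\bar\J}$. Applying the implication above to $sz$, we get $\sum a^{il}\partial_iz\,\partial_lz\in\mathfrak p$.

By polarization, the vectors $(\partial_iz)_i$, $z\in\mathfrak p$, span a totally isotropic subspace of $\mathbb K^r$. The form $(a^{il})$ is nondegenerate, so this subspace is proper. Hence there are $c_i\in\mathcal A$, not all in $\mathfrak p$, such that $\partial=\sum_ic_i\partial_i$ preserves $\mathfrak p$. It induces a derivation of $\mathbb K$.

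\emph{Step 2: the Milnor number over $\mathbb K$.} Let
\[
\hat U=\sum_\alpha(\partial_v^\alpha U\bmod\mathfrak p)\,\frac{t^\alpha}{\alpha!}\in\mathbb K[[t]].
\]
Let $\mathfrak j$ be the ideal generated by its first derivatives, and let $\mathfrak m=(t_1,\dots,t_r)$. Since $\partial_iU\in\mathfrak p$, we have $\mathfrak j\subset\mathfrak m$.

Let $N$ be the Milnor number at $(x,\eta)$. The inequality $\mathrm{codim}(\mathfrak j+\mathfrak m^{N+1})\le N$ says that some minor of a matrix of Taylor coefficients is nonzero. It holds over $\C$ at $(x,\eta)$, so such a minor lies outside $\mathfrak q$, and hence outside $\mathfrak p$. The inequality therefore holds over $\mathbb K$, and Nakayama's lemma gives $\mathfrak m^N\subset\mathfrak j$.

Let $\partial$ act on the coefficients of series. The derivation $\theta=\partial-\sum_ic_i\partial_{t_i}$ annihilates $\hat U$ and its derivatives in $t$, so it preserves $\mathfrak j$. Thus $\theta^N(t_i^N)\in\mathfrak j\subset\mathfrak m$. But the constant term of this series is $N!(-c_i)^N$, which is nonzero for some $i$. This is the required contradiction.

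\emph{Step 3: genericity.} Complex series with Milnor number greater than $N$ are defined by an algebraic cone $\Sigma_N$ in the space of $(N+1)$-jets. By Tougeron's theorem \cite{Tou} (see also \cite{Wall}), the codimension $e_N$ of $\Sigma_N$ tends to infinity.

Call a real $(N+1)$-jet of $Y$ bad if the jet of $U$ lies in $\Sigma_N$ for some $\eta\ne0$. In a foliated chart, the bad jets form a closed semialgebraic set. Fix $\eta$ with $\eta_a=1$, and let only $Y^a$ vary. The jet of $U$ then runs over a translate of the real jets, which meets $\Sigma_N$ in real codimension at least $e_N$. So the bad set has codimension at least $e_N-2d$, which exceeds $d$ for large $N$. By Thom's transversality theorem and compactness, the fields $Y$ with no bad jet form an open and dense set.
\end{proof}

\subsection{An obstruction at every order}

For $m\ge2$, the sum of squares in Lemma \ref{radical}(a) can vanish at complex covectors although its terms do not. Holomorphic jets turn this into a counterexample.

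\begin{proof}[Proof of Theorem \ref{higher}(c)]
On the frame bundle of Section \ref{frames}, consider
\[
\Op=V_3^2+H_3^2+H_1 .
\]
The fields $A_1=V_3$ and $A_2=H_3$ commute, so $\Op$ is of Kolmogorov type. Since $[V_3,H_1]=H_2$, the three fields generate the simple Lie algebra, and H\"ormander's condition holds.

Let $\rho$ be the natural homomorphism from the real algebra of invariant differential operators to the complex enveloping algebra of $\mathfrak{sl}_2(\C)$. It sends $H_a$ to $iV_a$, so $\rho(\Op)=iV_1$. Fix $k\ge1$. Let $\nu(P)$ be the real part of the coefficient of $V_1^k$ when $\rho(P)$ is written in the Poincar\'e-Birkhoff-Witt basis $V_3^aV_2^bV_1^c$. Then $\nu(V_1^k)=1$, and $\nu(A_jP)=0$ for all $P$ and $j=1,2$.

If $P$ has order at most $k$, then so does $\rho([\Op,P])=[iV_1,\rho(P)]$. Its symbol of degree $k$ lies in the ideal generated by $V_2$ and $V_3$, because these span the image of $\mathrm{ad}\,V_1$. Hence $\nu([\Op,P])=0$.

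Let $\T$ be any metric of order $k$. Write $\T(f)=\sum G^{IJ}X_If\,X_Jf$, where $(X_I)$ is a basis of the invariant operators of order at most $k$ without constant term, and $G(x)$ is positive definite. The function $\psi=\sum G^{IJ}\nu(X_I)\nu(X_J)$ is positive. Let $x$ be a point where it is maximal. Choose $f$ such that $Pf(x)=\nu(P)$ for all invariant $P$ of order at most $k+2$. At $x$ we have $A_jX_If=0$ and $[\Op,X_I]f=0$, and therefore
\[
\Gamma(f)=0,\qquad \T(f)=\psi>0,\qquad \T_2(f)=\tfrac12\Op\psi\le0 .
\]
So \eqref{BE} fails for every $K_1>0$.
\end{proof}

\begin{remark}
Estimates of higher order are used in the same way as those of order one. Let $\M$ be closed and suppose that \eqref{BE} holds with $K_1\ge0$. Differentiating $e^{-2K_1s}e^{s\Op}\T(e^{(t-s)\Op}f)$ in $s$ gives the pointwise bound
\[
\T(e^{t\Op}f)\le e^{-2K_1t}\,e^{t\Op}\T(f)+K_2\big(e^{t\Op}f^2-(e^{t\Op}f)^2\big).
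\]
If $K_1>0$ and an invariant probability measure $\mu$ satisfies a Poincar\'e inequality, the argument of \cite{Bau,BT} applies to $K_2\mathrm{Var}_\mu(f)+\int\T(f)\,d\mu$. It gives exponential convergence in $H^k(\mu)$.
\end{remark}

\end{document}
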